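\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\renewcommand\P{\mathbb P}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Unexpected curves of degree below half the number of points]{On unexpected curves of degree below half the number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $n$ points in the complex plane admits an unexpected curve of degree $d$ when a general point of multiplicity $d-1$ imposes too few conditions on the curves of degree $d$ through the set. Such sets have been classified only in small degrees.

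We classify them in the whole range $d\le(\frac12-\eps)n$, for large $n$, provided that half of the points lie on a curve of degree at most $n^\gamma$, where $\gamma>0$ is an absolute constant. Up to adding and removing points, they are pullbacks of configurations of bounded size on a triangle by a power map. For $d<(2n+4)/5$ only the Fermat configurations occur.

We also prove a result with no hypothesis on the position of the points. Over a fixed number field, no large set of points of logarithmic height at most $n^\gamma$ admits an unexpected curve in this range. The proof reduces the set modulo a prime whose norm lies between the two entries of its splitting type. The constants $\frac12$ and $\frac25$ are sharp.
\end{abstract}

\maketitle

\section{Introduction}

The Segre--Harbourne--Gimigliano--Hirschowitz conjecture predicts when general multiple points fail to impose independent conditions on plane curves. Cook II, Harbourne, Migliore and Nagel \cite{CHMN} asked what happens when some of the points are special. The first case of their problem is the following one. We work over $\C$ unless we say otherwise.

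\begin{definition}
A finite set $Z\subset\P^2$ \emph{admits an unexpected curve of degree $d$} if, for a general point $P$,
\[
\dim I(Z+(d-1)P)_d>\max\Big\{\dim I(Z)_d-\binom d2,\,0\Big\}.
\]
\end{definition}

Which sets have this property? Farnik, Galuppi, Sodomaco and Trok \cite{FGST} gave the answer for $d\le4$: the only one is the set of nine points found by Di Gennaro, Ilardi and Vall\`es \cite{DIV}. In higher degrees there are many constructions, see for instance \cite{CHMN,DMO}. The recent examples of Anghel, Anghel and Stan \cite{AAS} show that the answer cannot be read off from the collinearities of $Z$.

Put $n=|Z|$. The forms of degree $d$ with multiplicity $d-1$ at $P$ make up a space of dimension $2d+1$, so one expects none of them to vanish on $Z$ when $d<n/2$. On the other hand, an unexpected curve always has $d>n/3$, see \cite{Trok}. This bound is dual to the classical bound on the number of invariant lines of a polynomial vector field \cite{AGL}. We study the range between these two values, staying away only from its upper end. Here are the sets that occur.

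\begin{example}[Kummer configurations]\label{ex:kummer}
Let $F=(F_1,F_2,F_3)$ be forms of degree $s\ge1$ in $x,y,z$, such that $F_1+F_2+F_3=0$ and $yzF_1$, $zxF_2$, $xyF_3$ have no common factor. For $k\ge1$, the \emph{Kummer configuration} $Z_k(F)$, of \emph{level} $s$, consists of the three coordinate points and of the points
\begin{equation}\label{eq:sides}
[0:1:-u],\qquad[-v:0:1],\qquad[1:-w:0]\qquad(u,v,w\in\C^*)
\end{equation}
such that, respectively, $y-u^kz$ divides $F_1$, $z-v^kx$ divides $F_2$, and $x-w^ky$ divides $F_3$.

For $F=(y-z,z-x,x-y)$ we get the \emph{Fermat configuration} $\Phi_k$ of $3k+3$ points. The nine points of \cite{DIV,FGST} are $\Phi_2$. More generally, if $f$ is a general binary form of degree $s$, then
\begin{equation}\label{eq:family}
F=\big(f(y,z),\,-f(x,z),\,f(x,z)-f(y,z)\big)
\end{equation}
gives $(2s+1)k+3$ points. For $k\ge2$ they admit an unexpected curve of degree $sk+2$.
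\end{example}

The dual line arrangements are triangular in the sense of Marchesi and Vall\`es \cite{MV}. Pullbacks of triangular arrangements by $[x^k:y^k:z^k]$ are the source of the examples in \cite{AAS}. Our first result is a converse to this construction.

\begin{thm}\label{thm:main}
There is an absolute constant $\gamma>0$ such that for every $\eps>0$ there are $n_0$ and $s_0$ with the following property. Let $Z\subset\P^2$ be a set of $n\ge n_0$ points, at least half of which lie on a possibly reducible curve of degree at most $n^\gamma$. Let $d\le(\frac12-\eps)n$. Then $Z$ admits an unexpected curve of degree $d$ if and only if, in suitable coordinates, there is a Kummer configuration $Z_k(F)$ of level $s\le s_0$ with
\[
|Z\setminus Z_k(F)|\le d-sk-2 .
\]
If $d<(2n+4)/5$, one can take $s=1$ and $Z_k(F)=\Phi_k$.
\end{thm}

So, however large $d$ is, the classification is governed by three forms of bounded degree. The family \eqref{eq:family} with $s=2$ has $d=(2n+4)/5$, and it shows that the last assertion is sharp.

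The hypothesis on the curve excludes sets such as a square grid, which have many collinear triples but are spread over the plane. Our second result covers those, since it assumes nothing about the position of the points.

\begin{thm}\label{thm:arith}
There is an absolute constant $\gamma>0$ with the following property. Let $K\subset\C$ be a number field, let $\eps>0$, and let $n\ge n_0(K,\eps)$. Then no set of $n$ points of $\P^2(K)$ of logarithmic Weil height at most $n^\gamma$ admits an unexpected curve of degree at most $(\frac12-\eps)n$.
\end{thm}

For example, this applies to all points with integer coordinates of size up to $\exp(n^\gamma)$. Dually, a free arrangement of such lines, with exponents $(1,a,b)$, $a\le b$, and with at most $a+1$ lines through any point, has $b=(1+o(1))a$. The constant $\frac12$ is sharp by Example \ref{ex:catalan}.

We expect that the hypothesis on the curve in Theorem \ref{thm:main} is superfluous, but we do not prove this. The two theorems show that large counterexamples would have to violate both that hypothesis and the arithmetic hypothesis of Theorem \ref{thm:arith}.

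The plan is as follows. In Section \ref{sec:fol} we attach a foliation of degree $r$ to an unexpected curve. The main fact is a gap: the number of lines joining a point of the plane to the $n$ invariant points of the foliation is either at most $r+1$ or at least $n-r$. In Section \ref{sec:geom} we use incidence geometry to put almost all the invariant points on a triangle. In Section \ref{sec:roots} the gap turns approximate symmetries into exact ones, and this gives Theorem \ref{thm:main}. In Section \ref{sec:primes} we compare the foliation with the Frobenius foliation modulo a well chosen prime, and we prove Theorem \ref{thm:arith}.

\section{Unexpected curves and foliations in $\P^2$}\label{sec:fol}

We write $\xi=(x,y,z)$ for a variable line of $\P^2$. A point $P$, seen as a vector, gives the linear form $\alpha_P=P\cdot\xi$.

\begin{definition}
A \emph{foliation of degree $r$} is a nonzero triple $\omega=(\omega_1,\omega_2,\omega_3)$ of forms of degree $r+1$ in $\xi$ with $\xi\cdot\omega=0$. It is \emph{saturated} if the $\omega_i$ have no common factor. A point $P$ is \emph{invariant} if $\alpha_P$ divides $\omega\times P$.
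\end{definition}

Thus $\omega$ selects a point on a general line, and $P$ is invariant if $\omega$ is a multiple of $P$ on all lines through $P$. Every foliation can be written as $\xi\times\theta$, where $\theta$ is a derivation of degree $r$, unique modulo the Euler derivation. Since
\begin{equation}\label{eq:cross}
(\xi\times\theta)\times P=\alpha_P\,\theta-(\theta\cdot P)\,\xi,
\end{equation}
the point $P$ is invariant if and only if $\theta$ is tangent to the line $\alpha_P=0$ of the dual plane.

The next two lemmas hold over any field.

\begin{lemma}\label{lem:unique}
Let $\omega,\omega'$ be foliations of degrees $r,r'$ with more than $r+r'+1$ common invariant points. If $\omega$ is saturated, then $\omega'=g\omega$ for some form $g$.
\end{lemma}
\begin{proof}
We have $\omega\times\omega'=D\xi$ for a form $D$ of degree $r+r'+1$. It is divisible by $\alpha_P$ for each common invariant point $P$, so $D=0$.
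\end{proof}

If an invariant point $Q$ lies on a line $\eta$, then $\alpha_Q$ divides $\eta\cdot\omega$. For a line $\eta=(\eta_1,\eta_2,0)$ through $[0:0:1]$, put $\lambda_\eta=\eta_2x-\eta_1y$. For every other point $Q$ of $\eta$, the restriction of $\alpha_Q$ to $z=0$ is a nonzero multiple of $\lambda_\eta$.

\begin{lemma}\label{lem:local}
Let $P=[0:0:1]$ be invariant for a foliation $\omega$ of degree $r$ which is not divisible by $z$. Put $f_i=(\omega_i/z)|_{z=0}$ for $i=1,2$. Then $xf_1+yf_2\ne0$. If a line $\eta$ through $P$ contains $a$ further invariant points, then $\lambda_\eta^a$ divides $\eta_1f_1+\eta_2f_2$. In particular, if $f_1,f_2$ are linearly dependent, then all but at most $r$ invariant points lie on one line.
\end{lemma}
\begin{proof}
The form $xf_1+yf_2$ equals $-\omega_3|_{z=0}$, so it is nonzero. The second assertion follows from the remarks above, applied to $(\eta\cdot\omega)/z$. If $f_1,f_2$ are dependent, then for all $\eta$ but one the form $\eta_1f_1+\eta_2f_2$ is a nonzero multiple of one fixed form of degree $r$.
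\end{proof}

Given a set $Z$ and any point $P$, let $n_P$ be the number of lines joining $P$ to the points of $Z\setminus\{P\}$. The following facts are known in the language of line arrangements, see \cite{Abe13,Abe14,AGL}. We include the proofs.

\begin{proposition}\label{pro:basic}
Let $\omega$ be a saturated complex foliation of degree $r\ge1$, and let $Z$ be the set of all its invariant points. Then $n=|Z|\le3r$, and:
\begin{enumerate}
\item no line contains more than $r+1$ points of $Z$;
\item $n_P\le r+1$ if $P\in Z$;
\item $n_P\ge n-r$ if $P\notin Z$;
\item $n_P\ge n-2r$ for every $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For a line $\eta$, the form $\eta\cdot\omega$ has degree $r+1$. It is nonzero, since otherwise $\omega$ would be a multiple of $\eta\times\xi$.

For the rest take $P=[0:0:1]$.

(2) By Lemma \ref{lem:local}, the form $xf_1+yf_2$ vanishes at $(\eta_1,\eta_2)$ for each line $\eta$ joining $P$ to another point of $Z$. Together with (1), this shows that $Z$ is finite.

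(3) On $z=0$ we have $(\omega_1,\omega_2)=g\cdot(-y,x)$, with $g\neq0$ of degree $r$. So $\eta\cdot\omega$ restricts to $g\lambda_\eta$. If $\eta$ contains $a\ge1$ points of $Z$, then $\lambda_\eta^{a-1}$ divides $g$. Summing over $\eta$ gives $n-n_P\le r$.

(4) By (3) we may assume that $P\in Z$, and also that $n\ge2$. The Jacobian determinant $J$ of $(f_1,f_2)$ has degree $2r-2$. In the notation of Lemma \ref{lem:local}, it is divisible by $\lambda_\eta^{a-1}$. If $J\ne0$, we get $n-1-n_P\le2r-2$. If $J=0$, then $f_1,f_2$ are dependent, so $n\le2r+1$ by (1) and Lemma \ref{lem:local}. In both cases (4) holds, and $n\le3r$ by (2).
\end{proof}

\begin{proposition}\label{pro:criterion}
Let $Z$ be a set of $n>2d$ points. Then $Z$ admits an unexpected curve of degree $d$ if and only if there is a saturated foliation, of some degree $r\ge1$, for which at most $d-r-1$ points of $Z$ are not invariant.
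\end{proposition}
\begin{proof}
Let $(a,n-1-a)$ be the splitting type of $Z$, with $a\le(n-1)/2$. By \cite[Theorem 1.2]{CHMN}, $Z$ admits an unexpected curve of degree $d$ if and only if $a<d\le n-a-2$ and no $a+2$ points of $Z$ are collinear. Let $a'$ be the least degree of a foliation leaving all points of $Z$ invariant. By \cite[Proposition 3.2]{AD}, $a=\min\{a',\lfloor(n-1)/2\rfloor\}$. Since $n>2d$, the criterion says that $a'<d$ and no $a'+2$ points of $Z$ are collinear.

Assume that this holds, and write a foliation realizing $a'$ as $g\omega$, with $\omega$ saturated of degree $r$. If $P\in Z$ is not invariant for $\omega$, then $\alpha_P$ divides $g$. So there are at most $a'-r\le d-r-1$ such points. If $r=0$, then $\omega=\eta\times\xi$ for a line $\eta$, which contains at least $n-a'>a'+2$ points of $Z$. Hence $r\ge1$.

Conversely, let $\omega$ be as in the statement, with $t$ points of $Z$ not invariant. Multiplying $\omega$ by their linear forms gives $a'\le r+t<d$. Then $n-t>a'+r+1$, so by Lemma \ref{lem:unique} a foliation realizing $a'$ is a multiple of $\omega$. Hence $a'=r+t$. By Proposition \ref{pro:basic}(1), at most $a'+1$ points of $Z$ are collinear.
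\end{proof}

\begin{lemma}\label{lem:kummer}
Let $F$ be as in Example \ref{ex:kummer}, and put $F_i^{(k)}=F_i(x^k,y^k,z^k)$. Then
\[
\omega_k(F)=\big(yzF_1^{(k)},\ zxF_2^{(k)},\ xyF_3^{(k)}\big)
\]
is a saturated foliation of degree $sk+1$. Its invariant points on the coordinate triangle are exactly the points of $Z_k(F)$.
\end{lemma}
\begin{proof}
The entries have a common factor if and only if the $F_i^{(k)}$ vanish on a common curve, or $x\mid F_1^{(k)}$, or $y\mid F_2^{(k)}$, or $z\mid F_3^{(k)}$. None of these conditions depends on $k$, and they fail for $k=1$. The coordinate points are clearly invariant. The point $[0:1:-u]$ is invariant if and only if $F_1^{(k)}$ vanishes on $y=uz$. The other two sides are symmetric.
\end{proof}

Proposition \ref{pro:criterion} and Lemma \ref{lem:kummer} prove the ``if'' part of Theorem \ref{thm:main}, and the last claim of Example \ref{ex:kummer}.

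\section{Geometric conditions on unexpected curves}\label{sec:geom}

This section and the next one prove the following statement.

\begin{thm}\label{thm:fol}
There is an absolute constant $\beta>0$ with the following property. Let $\eps>0$, and let $\omega$ be a saturated foliation of degree $r\ge r_0(\eps)$. Assume that its set $Z$ of invariant points has $n\ge(2+\eps)r$ elements, and that at least $(1+\eps)r$ of them lie on a curve of degree at most $r^\beta$. Then, in suitable coordinates, $\omega=\omega_k(F)$ and $Z=Z_k(F)$, of level $s\le s_0(\eps)$. If $2(n-3)>5(r-1)$, then $s=1$ and one can take $Z=\Phi_k$.
\end{thm}

We keep this notation and put $\delta=\eps/3$. As $n\le3r$, we have
\begin{equation}\label{eq:delta}
n\ge2r+\delta n,
\end{equation}
and the curve contains at least $r+\delta n$ points of $Z$. Throughout, $n$ is large in terms of $\eps$ and $\beta$. The constants implied by $O(\cdot)$ in exponents are absolute, and $\beta$ is small in terms of them.

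We use four known results.

\smallskip\noindent
(I) \cite[Theorem 1.1]{RSZ} Let $G\in\C[t_1,t_2,t_3]$ be irreducible of degree $e$, involving all three variables. Then either $G$ has $O(e^{9}n^{11/6})$ zeros in every product of three sets of size at most $n$, or near a general point of the surface $G=0$ this equation is equivalent to $\varphi_1(t_1)+\varphi_2(t_2)+\varphi_3(t_3)=0$, with $\varphi_i$ analytic.

\smallskip\noindent
(II) (The converse of Abel's theorem, see \cite[Chapter 4]{PP}.) Let three smooth analytic arcs cross a line transversally at distinct points. Suppose that they carry nonconstant analytic functions whose values, at the three points cut out by any nearby line, add up to zero. Then the arcs lie on a cubic.

\smallskip\noindent
(III) \cite[Theorem 1.3]{SSZ} Let $\sigma>0$ and $\nu=D^2+1$. The number of incidences between $m$ points and $N$ distinct irreducible curves of degree at most $D$ in $\C^2$ is
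\[
O_{D,\sigma}\big(m^{\frac{\nu}{2\nu-1}+\sigma}N^{\frac{2\nu-2}{2\nu-1}}+m+N\big).
\]
By generic projection the same holds in $\C^4$. It follows that, for bounded $D$, fixed small $\kappa>0$ and large $n$, at most $n^{1+O(\kappa)}$ such curves contain $n^{1-\kappa}$ or more points of a given set of at most $n^2$ points.

\smallskip\noindent
(IV) \cite{PRRW} Let $A$ be a finite set of invertible complex affine maps $t\mapsto at+b$, such that at most $M$ of the points $(a,b)$ are collinear. Then $g_1^{-1}g_2=g_3^{-1}g_4$ has $O(M^{1/2}|A|^{5/2})$ solutions in $A$.

\smallskip
Let $\Gamma$ be a reduced curve, and let $X\subset\Gamma$ be a set of at most $n$ points, each lying on only one component. A \emph{transversal triple} consists of three distinct collinear points whose line is not a component of $\Gamma$. It is \emph{exceptional} if the union of the components through its points has degree greater than three. The next lemma is a theorem of Elekes and Szab\'o \cite{ES}, proved over $\C$ in \cite[Section 6]{RSZ}. We repeat the argument in order to keep track of the degree.

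\begin{lemma}\label{lem:triples}
If $\Gamma$ has degree $e$, then $X$ contains at most $e^{O(1)}n^{11/6}$ exceptional triples.
\end{lemma}
\begin{proof}
Choose an affine chart containing $X$, and a coordinate $\pi$ which is injective on $X$ and nonconstant on every component. Fix components $\Gamma_1,\Gamma_2,\Gamma_3$. The transversal triples form an open subset of the locus in $\Gamma_1\times\Gamma_2\times\Gamma_3$ cut out by one equation. Two points of such a triple leave finitely many choices for the third. So these triples form $e^{O(1)}$ irreducible surfaces $T$ of degree $e^{O(1)}$, and each $T$ dominates every $\Gamma_i\times\Gamma_j$ as well as the dual plane.

The closure of the image of $T$ under $\pi\times\pi\times\pi$ is therefore a surface to which (I) applies. In the first case of (I) we have the required bound for $T$. In the second case the $\varphi_i$ are nonconstant. Near a general point of $T$ the map to the dual plane is biholomorphic, so (II) shows that $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ lies on a cubic.
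\end{proof}

\begin{lemma}\label{lem:centres}
Let $\kappa>0$ be small and $n$ large. Let $\Gamma_1,\Gamma_2$ be irreducible curves of degree at most three, possibly equal, and let $X_i\subset\Gamma_i$ have at most $n$ points. Let $D$ be a set of points outside $\Gamma_1\cup\Gamma_2$, with $n^{1-\kappa}\le|D|\le n$. Assume that each $P\in D$ is collinear with at least $n^{1-\kappa}$ pairs of distinct points $(p,q)\in X_1\times X_2$. Then a curve of absolutely bounded degree contains $n^{1-O(\kappa)}$ points of $D$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma_2$ is not a line unless both curves are lines. By the Cauchy--Schwarz inequality there are at least $n^{3-4\kappa}$ tuples $(P,P',p,p',q)$ such that $(P,p,q)$ and $(P',p',q)$ are collinear triples as in the statement. Only $O(n^2)$ of them have $P=P'$ or $q\in PP'$, and we discard these.

For $P\ne P'$, let $C_{P,P'}\subset\Gamma_1\times\Gamma_1$ be the closure of the set of pairs $(p,p')$ such that the lines $Pp$ and $P'p'$ are distinct and meet at a point of $\Gamma_2\setminus\{p,p'\}$. It has bounded degree and dimension at most one. Each pair $(P,P')$ accounts for at most $9n$ tuples. So for $n^{2-O(\kappa)}$ pairs $(P,P')$, some irreducible curve in $C_{P,P'}$ contains $n^{1-O(\kappa)}$ points of $X_1\times X_1$. By (III) there are only $n^{1+O(\kappa)}$ such curves.

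Suppose that $\Gamma_1,\Gamma_2$ are lines. They are distinct, and we put their common point at infinity. The projection $g_P\colon\Gamma_1\to\Gamma_2$ from $P$ is an affine map, whose two coefficients are obtained from $P$ by a projective transformation. The curve $C_{P,P'}$ is the graph of $g_{P'}^{-1}g_P$. By the Cauchy--Schwarz inequality, the equation in (IV) has $n^{3-O(\kappa)}$ solutions among the $g_P$. Hence a line contains $n^{1-O(\kappa)}$ points of $D$.

Now suppose that $\Gamma_2$ is not a line. Some irreducible curve $C$ lies in $C_{P,P'}$ for $n^{1-O(\kappa)}$ pairs from $D$. Let $W$ be the set of all pairs $(P,P')$ of distinct points outside $\Gamma_1\cup\Gamma_2$ with $C\subset C_{P,P'}$. It is constructible, and its closure has bounded degree. It is enough to show that $\dim W\le1$. Indeed, one component of the closure then contains $n^{1-O(\kappa)}$ pairs from $D$, and one of its two projections is the curve we want.

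Let $(P,P')\in W$. A line through $P$ or $P'$ meets $\Gamma_1\cup\Gamma_2$ in a finite set, so both $p$ and $p'$ vary along $C$. Given $P$, there are finitely many choices for the rational function $q\in Pp\cap\Gamma_2$ on $C$, and $P'$ is the common point of the varying lines $p'q$. So the first projection $W\to\P^2$ has finite fibres, and by symmetry so does the second. If $\dim W\ge2$, then near a general point $(P_0,P_0')$ of a two-dimensional component, $W$ is the graph of a local biholomorphism $\Psi$.

Take a general $(p_0,p_0')\in C$, with corresponding point $q_0$. The line $P_0p_0$ is transversal to both curves. A nearby line $\ell$ determines $(p,p')\in C$ near $(p_0,p_0')$ with $p\in\ell$, and $q\in\ell\cap\Gamma_2$ near $q_0$. By the definition of $W$, the map $\Psi$ sends the points of $\ell$ near $P_0$ into the line $p'q$. In affine coordinates, the equation $\det(d\Psi(v),d^2\Psi(v,v))=0$ thus holds for an open set of tangent vectors $v$, hence for all of them. So $\Psi$ sends all lines to lines, and it is a projective transformation. All nearby lines through $q$ are sent to lines through $q$, so $\Psi(q)=q$. Thus $\Psi$ fixes an arc of $\Gamma_2$ pointwise. Since $\Gamma_2$ is not a line, $\Psi$ is the identity. This contradicts $P_0\ne P_0'$.
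\end{proof}

\begin{lemma}\label{lem:twogroups}
Let $\ell,\ell_1,\dots,\ell_4$ be lines contained in $\Gamma$, such that $\ell,\ell_1,\ell_2$ are distinct and $\ell,\ell_3,\ell_4$ are distinct. Assume that $\ell\cap(\ell_1\cup\ell_2)\ne\ell\cap(\ell_3\cup\ell_4)$. Then there are $O(n^{2.9})$ choices of $p\in X\cap\ell$ and $p_i\in X\cap\ell_i$ such that $p,p_1,p_2$ are collinear and $p,p_3,p_4$ are collinear.
\end{lemma}
\begin{proof}
Let $G\subset\operatorname{Aut}(\ell)$ consist of the identity and of the automorphisms whose set of fixed points is exactly $\ell\cap(\ell_1\cup\ell_2)$. It is a group, isomorphic to $\C$ or $\C^*$. The projections $\ell_1\to\ell$ from the points $p_2$ have the form $\tau\circ\iota$, where $\iota$ is fixed, $\tau\in G$, and $\tau$ determines $p_2$. In the same way, the projections $\ell_3\to\ell$ from the points $p_4$ are $\tau'\circ\iota'$ with $\tau'\in G'$. Since $G\cap G'$ is trivial, the maps $(\tau'\iota')^{-1}\tau\iota$ are distinct for distinct pairs $(p_2,p_4)$. We are counting incidences between their graphs and the points $(p_1,p_3)$. Now apply (III) with $D=2$ and $m,N\le n^2$.
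\end{proof}

We return to the set $Z$ of Theorem \ref{thm:fol}.

\begin{proposition}\label{pro:lines}
All but $o(n)$ points of $Z$ lie on a union of $n^{O(\beta)}$ lines.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the given curve, taken reduced. We will modify it twice. At each stage $X$ denotes the set of points of $Z$ lying on exactly one component of $\Gamma$. It misses at most $(\deg\Gamma)^2$ points of $Z\cap\Gamma$.

Let $p\in X$ lie on a component of degree at least four. Since $n_p\le r+1$, the point $p$ belongs to at least $|X|-r-2\ge\delta n/2$ collinear triples in $X$, and all of them are exceptional. By Lemma \ref{lem:triples} there are only $o(n)$ such points. We delete these components, and we still have $|X|\ge r+\delta n/2$.

Every $P\in Z\setminus\Gamma$ has $n_P\le r+1$, so it is collinear with at least $\delta n/3$ pairs from $X$. By the pigeonhole principle and Lemma \ref{lem:centres}, every subset of $Z\setminus\Gamma$ of size at least $n^{1-\beta}$ has $n^{1-O(\beta)}$ points on a curve of bounded degree. We remove such curves one after another, and at the end we add them all to $\Gamma$. Now $\Gamma$ has degree $n^{O(\beta)}$ and $|X|=n-o(n)$.

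By Lemma \ref{lem:triples}, all but $o(n)$ points $p\in X$ belong to at most $n^{11/12}$ exceptional triples. Suppose that such a $p$ lies on a component which is not a line. Consider a line through $p$ with $a\ge2$ further points of $X$. If the component is a cubic, at most one pair of these points forms a nonexceptional triple with $p$. If it is a conic, every such pair contains the second point of the conic on the line. In higher degree there is no such pair. So the line carries at least $\binom a2-(a-1)\ge a-2$ exceptional triples through $p$. Summing over the lines through $p$ gives
\[
|X|-1\le2(r+1)+n^{11/12},
\]
which contradicts \eqref{eq:delta}.
\end{proof}

\begin{proposition}\label{pro:triangle}
All but $o(n)$ points of $Z$ lie on three nonconcurrent lines.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the union of the lines of Proposition \ref{pro:lines}. Let $X_0$ be the set of points $p\in Z$ lying on exactly one of them, which we call $\ell(p)$. Say that $p$ is \emph{rich} for two other lines $\ell_1,\ell_2$ if it is collinear with at least $n^{0.99}$ pairs in $(X_0\cap\ell_1)\times(X_0\cap\ell_2)$. Say that a transversal triple is \emph{good} if each of its points is rich for the lines of the other two. At most $n^{1.99+O(\beta)}$ transversal triples in $X_0$ are not good.

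We remove from $X_0$ the points which belong to more than $n^{0.995}$ of these triples. We also remove the points $p$ which are rich for two pairs of lines cutting out different subsets of $\ell(p)$. By Lemma \ref{lem:twogroups} there are at most $n^{0.92+O(\beta)}$ of those. The remaining set $X$ has $n-o(n)$ points. From now on we consider only points and triples in $X$, and only those lines of $\Gamma$ which meet $X$. Since $n_p\le r+1$, inequality \eqref{eq:delta} gives the following.
\begin{quote}
$(*)$ If $p\in X$, and no two points of $Y\subset X\setminus\ell(p)$ form a good triple with $p$, then $|Y|\le r+1+n^{0.995}<|X|/2$.
\end{quote}
A line contains at most $r+1<|X|/2$ points of $X$. So $(*)$ shows that every $p\in X$ belongs to a good triple. Let $V(p)$ be the set of one or two points cut out on $\ell(p)$ by the other two lines of the triple. It does not depend on the triple. The three lines of a good triple either pass through a point $O$, and then $V=\{O\}$ for all three points, or they form a triangle, and then each $V$ is the pair of vertices on the corresponding side.

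\emph{The concurrent case does not occur.} Suppose that $X_O=\{p:V(p)=\{O\}\}$ is nonempty, and put $X'=X\setminus X_O$. Every good triple lies in $X_O$ or in $X'$. By Proposition \ref{pro:basic}(4),
\[
\delta n\le n_O\le n^{O(\beta)}+|Z\setminus X_O|,
\]
so there is a point $p'\in X'$. Since $X_O$ contains a good triple, there is $p\in X_O$ with $\ell(p)\ne\ell(p')$. Then $(*)$ applies to $p$ and $p'$, respectively, with the sets
\[
(X'\setminus\ell(p))\cup(X_O\cap\ell(p'))\qquad\text{and}\qquad(X_O\setminus\ell(p'))\cup(X'\cap\ell(p)).
\]
These two sets cover $X$, a contradiction.

\emph{There is only one triangle.} If $(p,q,q')$ is a good triple, then $V(p)$ and $V(q)$ determine the triangle, so $p$ and $q$ determine $q'$. Hence the good triples through $p$ form a matching on $X\setminus\ell(p)$. Let $t(p)$ be their number, and let $u(p)$ be the number of unmatched points of $X\setminus\ell(p)$. Put $m(\ell)=|X\cap\ell|$. By $(*)$ we have $t(p)+u(p)<|X|/2$. As $m(\ell(p))+2t(p)+u(p)=|X|$, this means
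\begin{equation}\label{eq:match}
u(p)<m(\ell(p))\qquad\text{and}\qquad m(\ell(p))+t(p)>|X|/2 .
\end{equation}

Choose $\ell$ with $m(\ell)$ minimal, take $p\in X\cap\ell$, and write $V(p)=\{A,B\}$. On a line missing both $A$ and $B$ all points are unmatched, which contradicts \eqref{eq:match}. So every line passes through $A$ or $B$.

Let $\ell'\ni A$ and $\ell''\ni B$ be lines different from $\ell$. No third line passes through $E=\ell'\cap\ell''$. Call $\ell'$ and $\ell''$ \emph{linked} if $E\in V(q)$ for some $q$. If, say, $q\in\ell'$, then every good triple through $q$ has a point on $\ell''$, so $t(q)\le m(\ell'')$. By \eqref{eq:match}, two linked lines together contain more than half of $X$. Thus the bipartite graph of linked lines has no two disjoint edges. Every line other than $\ell$ is linked to some line, because each $V(q)$ has two elements. So the graph is a star.

Therefore all the lines but one pass through the same point, say $A$. Call them $\ell_0,\dots,\ell_j$, and let $E_i$ be the point where $\ell_i$ meets the remaining line. Put $a_i=m(\ell_i)$, and let $b_{il}$ be the number of points with $V=\{E_i,E_l\}$. Then $|X|=\sum a_i+\sum_{i<l}b_{il}$, and a point $p_i\in X\cap\ell_i$ has $t(p_i)\le\sum_{l\ne i}\min\{a_l,b_{il}\}$. Suppose that $j\ge2$, and number the lines so that $b_{01}$ is minimal. Adding \eqref{eq:match} for $p_0$ and $p_1$ gives
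\[
|X|<\Big(a_0+b_{01}+\sum_{l\ge2}a_l\Big)+\Big(a_1+b_{01}+\sum_{l\ge2}b_{1l}\Big)\le|X|+b_{01}-b_{02}\le|X|.
\]
Hence $j=1$.
\end{proof}

\section{Unexpected curves and roots of unity}\label{sec:roots}

To pass from the approximate description to the exact one, we use the almost-periodicity theorem of Croot and Sisask \cite[Proposition 1.1]{CS}.

\smallskip\noindent
(V) Let $A,B,S$ be finite subsets of an abelian group with $|BS|\le L|B|$, and let $0<\sigma<1$. There is $T\subset S$ with $|T|\ge c(L,\sigma)|S|$, where $c(L,\sigma)>0$, such that
\[
\sum_u\big|1_A*1_B(tu)-1_A*1_B(u)\big|^2\le\sigma|A||B|^2\qquad\text{for all }t\in TT^{-1}.
\]

\begin{proof}[Proof of Theorem \ref{thm:fol}]
Take the triangle of Proposition \ref{pro:triangle} as the coordinate triangle. Let $U_1,U_2,U_3\subset\C^*$ be the sets of parameters $u,v,w$ of the points \eqref{eq:sides} which belong to $Z$. Put $e=n-\sum|U_i|=o(n)$. By Proposition \ref{pro:basic}(1) and \eqref{eq:delta}, each $U_i$ has at least $\delta n/2$ elements.

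Three points \eqref{eq:sides} are collinear if and only if $uvw=1$. For $u\in\C^*$ let
\[
\rho_1(u)=|\{(v,w)\in U_2\times U_3:uvw=1\}|,
\]
and define $\rho_2,\rho_3$ symmetrically. For $P=[0:1:-u]$ we have
\begin{equation}\label{eq:nP}
0\le n_P-\big(|U_2|+|U_3|-\rho_1(u)\big)\le e+1 .
\end{equation}
Let $g$ be the minimum of $\rho_i(u)-\rho_i(u')$ over all $i$, all $u\in U_i$ and all $u'\in\C^*\setminus U_i$. By Proposition \ref{pro:basic}(2),(3),
\[
g\ge n-2r-e-2\ge\delta n/2 .
\]

\emph{Step 1: if $|U_i\setminus tU_i|<g$ for one $i$, then $t$ stabilizes all three sets.} Say $i=1$. For $v\in U_2$ we have $\rho_2(v)-\rho_2(tv)\le|U_1\setminus tU_1|<g$, so $tv\in U_2$. Hence $tU_2=U_2$, and likewise $tU_3=U_3$. Now the same argument with $i=2$ gives $tU_1=U_1$.

The common stabilizer is a finite subgroup of $\C^*$, so it is the group $\mu_k$ of $k$-th roots of unity for some $k$.

\emph{Step 2: $k\ge cn$, where $c=c(\eps)>0$.} Say that $U_3$ is the largest of the three sets. For $v\in U_2$, inequality \eqref{eq:nP} gives $|vU_3\cap U_1^{-1}|=\rho_2(v)\ge|U_1|+|U_3|-r-1$. So for all $v,v'\in U_2$,
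\[
|vU_3\cap v'U_3|\ge|U_1|+2|U_3|-2r-2\ge\delta n/2 .
\]
Since $\sum_t|U_3\cap tU_3|\le n^2$, we get $|U_2U_2^{-1}|\le2n/\delta\le4\delta^{-2}|U_2|$. Apply (V) with $A=U_3$, $B=U_2$, $S=U_2^{-1}$ and $\sigma=\delta^3/9$. For at least $cn$ values of $t$ we obtain
\[
g^2\,|U_1\setminus tU_1|\le\sum_u|\rho_1(u)-\rho_1(t^{-1}u)|^2\le\sigma n^3<g^3 .
\]
By Step 1, all these $t$ belong to $\mu_k$.

\emph{Step 3: the Kummer structure.} Let $\Lambda$ be a diagonal matrix with entries in $\mu_k$. The saturated foliation $\Lambda\omega(\Lambda\xi)$ has $\Lambda Z$ as its set of invariant points. This set shares at least $n-e>2r+1$ points with $Z$. By Lemma \ref{lem:unique}, $\Lambda\omega(\Lambda\xi)$ is a scalar multiple of $\omega$, so $\Lambda Z=Z$. A point outside the triangle has $k^2>n$ images under these matrices. Hence $Z$ lies on the triangle.

A vertex $P$ of the triangle has $n_P\le r+3<n-r$, so it is invariant by Proposition \ref{pro:basic}(3). Therefore $\omega=(yzG_1,zxG_2,xyG_3)$ with $G_1+G_2+G_3=0$. Each substitution $\xi\mapsto\Lambda\xi$ multiplies $G_1,G_2,G_3$ by the same scalar. So all the monomials occurring in the $G_i$ have the same exponent vector modulo $k$. Since the $G_i$ have no common factor, this vector is zero, and $G_i=F_i^{(k)}$. The proof of Lemma \ref{lem:kummer} shows that $F$ satisfies the conditions of Example \ref{ex:kummer}. Thus $\omega=\omega_k(F)$ and $Z=Z_k(F)$, of level $s=(r-1)/k\le1/c$.

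\emph{Step 4: the Fermat case.} We now know that the middle term of \eqref{eq:nP} equals $2$. Hence $g\ge n-2r-1$, and $\rho_1\ge|U_2|+|U_3|-(r-1)$ on $U_1$. Moreover $|U_1|\le r-1$. For $u,u'\in U_1$ we get
\begin{align*}
|uU_2\setminus u'U_2|&\le|uU_2\setminus U_3^{-1}|+|U_3^{-1}\setminus u'U_2|\\
&\le2(r-1)-|U_2|-|U_3|\le3(r-1)-(n-3).
\end{align*}
If $2(n-3)>5(r-1)$, this is less than $(n-3)-2(r-1)\le g$. By Step 1, $U_1$ is then a single coset of $\mu_k$, and by symmetry so are $U_2$ and $U_3$. So $5sk<6k$ and $s=1$. Since $\rho_1>0$ on $U_1$, we can rescale the coordinates so that all three cosets are $\mu_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $Z$ admits an unexpected curve of degree $d\le(\frac12-\eps)n$. Proposition \ref{pro:criterion} gives a saturated foliation of degree $r$ for which $t\le d-r-1$ points of $Z$ are not invariant. We have
\begin{equation}\label{eq:count}
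n/6\le r<n/2,\qquad n-t\ge2r+2\eps n\ge(2+4\eps)r,
\end{equation}
where the first inequality comes from $n-t\le3r$. The curve contains at least $n/2-t\ge(1+\eps)r$ invariant points. If $\gamma\le\beta/2$, its degree is at most $r^\beta$. By Theorem \ref{thm:fol}, the invariant points form a configuration $Z_k(F)$ with $r=sk+1$, so $|Z\setminus Z_k(F)|=t\le d-sk-2$. If $5d<2n+4$, then
\[
5(r-1)\le5(d-t-2)<2(n-t-3),
\]
and the last assertion of Theorem \ref{thm:fol} applies. The converse was proved in Section \ref{sec:fol}.
\end{proof}

\begin{corollary}\label{cor:field}
Let $K\subset\C$ be a field with finitely many roots of unity, such as $\mathbb R$ or a number field. If $r$ is large in terms of $K$ and $\eps$, then a foliation as in Theorem \ref{thm:fol} has fewer than $(2+\eps)r$ invariant points in $\P^2(K)$.
\end{corollary}
\begin{proof}
Otherwise each side of the triangle contains at least $\eps r-2$ invariant points defined over $K$, by Proposition \ref{pro:basic}(1). So the sides and the vertices are defined over $K$. The ratio of the parameters of two such points on a side is their cross-ratio with the two vertices, so it lies in $K$. But the parameters fall into at most $s_0$ cosets of $\mu_k$. Hence $K$ contains at least $(\eps r-4)/s_0$ roots of unity, which is false for large $r$.
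\end{proof}

\section{Unexpected curves and reduction modulo primes}\label{sec:primes}

Over $\F_q$, the \emph{Frobenius foliation} $\xi\times(x^q,y^q,z^q)$ has degree $q$. It is saturated, because it has finitely many zeros. By \eqref{eq:cross} it leaves every point of $\P^2(\F_q)$ invariant. It has been used to study free arrangements over finite fields in \cite{Zi,Y06,Abe14,Ts}. To use it in characteristic zero, we must allow points to collide under reduction.

\begin{proposition}\label{pro:frobenius}
Let $\mathcal O$ be a complete discrete valuation ring with fraction field $L$ and residue field $\F_q$. Let $\omega$ be a foliation of degree $r$ over $L$, and let $Y\subset\P^2(L)$ be a finite set of invariant points with
\[
r<q<|Y|-r-1 .
\]
Assume that whenever several points of $Y$ have the same reduction $P$, they all lie on a curve over $\mathcal O$ whose reduction is smooth at $P$. Then all but at most $r$ points of the image $\overline Y\subset\P^2(\F_q)$ lie on one line.
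\end{proposition}
\begin{proof}
Scale $\omega$ so that it is integral with nonzero reduction $\overline\omega$. The definition of an invariant point makes sense over any ring, for vectors having a unit coordinate.

Let $w\ge2$ points of $Y$ reduce to $P$. Choose coordinates over $\mathcal O$ in which $P=[0:0:1]$ and the reduced curve has tangent direction $(1,0,0)$ at $P$. By the implicit function theorem, the $w$ points are the values of $P(t)=(t,h(t),1)$, for some $h\in\mathcal O[[t]]$, at distinct elements $t_1,\dots,t_w$ of the maximal ideal. The ring $\mathcal O[[t]]/\prod(t-t_i)$ embeds in $\mathcal O^w$, so $P(t)$ is invariant over this ring. After reduction we get an invariant point $\overline P(t)$ of $\overline\omega$ over $\F_q[t]/(t^w)$, with $\overline h\in(t^2)$. We call it an invariant \emph{jet of length $w$} at $P$. If only one point reduces to $P$, we regard $P$ as a jet of length one. The total length of the jets is $|Y|$.

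Suppose that the jet at $P$ has length $w\ge2$ and that $\overline\omega=\alpha_P\omega'$. Modulo $\alpha_{\overline P(t)}$, the form $\alpha_P=z$ equals $-t(x+y\overline h/t)$, and the second factor is not a zero divisor. So the truncation of the jet to length $w-1$ is invariant for $\omega'$. The jets at the other points are also invariant for $\omega'$, because $\alpha_P$ is not a zero divisor modulo their linear forms. We replace $\overline\omega$ by $\omega'$. Both the degree and the total length drop by one, and $\overline Y$ is unchanged.

Repeat this as long as possible, say $i$ times. We end with a foliation $\omega'$ of degree $r-i<q$. If all the jets now have length one, then $|\overline Y|=|Y|-i>(r-i)+q+1$. By Lemma \ref{lem:unique}, $\omega'$ is then a multiple of the Frobenius foliation, which is impossible by degree.

So some point $P$ carries a jet of length at least two, and $\alpha_P$ does not divide $\omega'$. In the coordinates above, invariance gives $\omega_2'(x,y,-tx)\equiv0$ modulo $t^2$. In the notation of Lemma \ref{lem:local} this says that $f_2=0$, and that lemma concludes the proof.
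\end{proof}

The next lemma will show that points which avoid curves of low degree rarely collide. We use it as in the determinant method of Bombieri and Pila \cite{BP}.

\begin{lemma}\label{lem:independent}
Let $D$ be a set of at most $m$ points, with fewer than $m/j$ on any curve of degree $j$. Then $D$ imposes independent conditions on the forms of degree $\lfloor3m/j\rfloor$.
\end{lemma}
\begin{proof}
Fix $p\in D$. We cover $D\setminus\{p\}$ by curves which miss $p$. As long as the uncovered points do not lie on a curve of degree $j$, choose $\binom{j+2}2$ of them which impose independent conditions in degree $j$. Some member of the dual basis of forms does not vanish at $p$, and it covers at least $j^2/2$ new points. The curves used in this way have total degree at most $2m/j$. Fewer than $m/j$ points remain, and we cover them by lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
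Suppose that such a set admits an unexpected curve of degree at most $(\frac12-\eps)n$. By Proposition \ref{pro:criterion} and \eqref{eq:count}, it contains a set $Z'$ of $m$ invariant points of a saturated foliation $\omega$ of degree $r\ge n/6$, where $(2+4\eps)r\le m\le3r$. Invariance is a linear condition on $\omega$, so by Lemma \ref{lem:unique} we may take $\omega$ to be defined over $K$. Put $H=r^{2\gamma}$. For large $n$, every point of $Z'$ has coordinates in $\mathcal O_K$ all of whose conjugates have absolute value at most $e^H$.

Put $j=\lceil H^2\rceil$. As long as some curve of degree $j$ contains at least $m/j$ of the remaining points of $Z'$, remove the points on it. This stops after at most $j$ steps. Let $\Gamma$ be the reduced union of the curves used, and put $D=Z'\setminus\Gamma$. Then $\deg\Gamma\le j^2\le r^\beta$ if $\gamma\le\beta/9$. We claim that
\begin{equation}\label{eq:claim}
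|D|\le r+o(r).
\end{equation}
Then $\Gamma$ contains at least $(1+\eps)r$ points of $Z'$, which contradicts Corollary \ref{cor:field}.

Each of the curves above can be chosen so that the coefficients of its equation are minors of the matrix of monomials of degree $j$ evaluated at points of $Z'$. By Gelfond's inequality for the height of a factor of a polynomial \cite[Section 1.6]{BG}, $\Gamma$ has an equation $G$ over $\mathcal O_K$ whose coefficients have all conjugates bounded by $\exp(r^{O(\gamma)})$. If $\Gamma$ is empty, we take $G=1$.

Let $\mathcal P$ be the set of prime ideals of $\mathcal O_K$ of norm $q$ with $r<q<(1+\eps)r$. By the prime ideal theorem, $|\mathcal P|\ge c\,r/\log r$ with $c=c(K,\eps)>0$. We estimate three quantities on average over $\mathfrak p\in\mathcal P$.

(a) Call a point $p\in Z'$ \emph{bad} for $\mathfrak p$ if its coordinate vector vanishes modulo $\mathfrak p$, or if $p\in D$ and $G(p)\equiv0$, or if $p\in\Gamma$ and $\nabla G(p)\equiv0$. The curve $\Gamma$ has at most $j^4$ singular points. Any other point is bad only for the prime divisors of a nonzero integer of $K$ of norm at most $\exp(r^{O(\gamma)})$. So the average number of bad points is $r^{O(\gamma)}=o(r)$.

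(b) By Lemma \ref{lem:independent}, the matrix of monomials of degree $\lfloor3m/j\rfloor$ evaluated at $D$ has a nonzero minor $\Delta$ of size $|D|$. We have
\[
\log|N_{K/\mathbb Q}(\Delta)|=O_K(m\log m+m^2H/j)=O_K(r^2/H).
\]
Let $N_{\mathfrak p}$ be the number of distinct points of $\P^2(\F_q)$ given by the nonzero reductions of the coordinate vectors of $D$. The matrix has rank at most $N_{\mathfrak p}$ modulo $\mathfrak p$, so $\mathfrak p^{|D|-N_{\mathfrak p}}$ divides $\Delta$. Hence the average of $|D|-N_{\mathfrak p}$ is $o(r)$.

(c) At most $m^3/j$ triples from $D$ are collinear. The determinant of any other triple is divisible by $O_K(H)$ primes. So the average number of triples from $D$ whose determinant vanishes modulo $\mathfrak p$ is $o(r^3)$.

By Markov's inequality there is one $\mathfrak p\in\mathcal P$ for which the three quantities are $o(r)$, $o(r)$ and $o(r^3)$. Remove the bad points from $Z'$, and among the remaining points of $D$ keep one in each residue class. Call the resulting set $Y$. By (a) and (b),
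\[
|Y|=m-o(r)>r+q+1 .
\]
No point of $Y\cap D$ reduces to the curve $G=0$. So collisions in $Y$ occur only between points of $\Gamma$, at smooth points of the reduction of $\Gamma$. Proposition \ref{pro:frobenius}, applied over the completion of $K$ at $\mathfrak p$, gives a line which contains the reductions of at least $|Y\cap D|-r$ points of $D$. By (c), this number is at most $o(r)$. This proves \eqref{eq:claim}.
\end{proof}

We close with an example showing that the range of degrees cannot be extended to $\eps=0$.

\begin{example}\label{ex:catalan}
For $k\ge1$, the Catalan arrangement of type $B_2$ consists of the line $z=0$ and the lines $x=iz$, $y=iz$, $x+y=iz$, $x-y=iz$ for integers $|i|\le k$. It has $n=8k+5$ lines, and it is free with exponents $(1,4k+1,4k+3)$, see \cite{Y04}. At most $2k+2$ of its lines are concurrent. By \cite[Theorem 1.2]{CHMN}, the dual points admit an unexpected curve of degree $4k+2=(n-1)/2$. These points are rational, have logarithmic height at most $\log n$, and lie on four concurrent lines. So the constant $\frac12$ in Theorem \ref{thm:arith} and the constant $2$ in Corollary \ref{cor:field} are optimal.
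\end{example}

\begin{thebibliography}{99}
\small

\bibitem{Abe13} T. Abe, \emph{Chambers of 2-affine arrangements and freeness of 3-arrangements}, J. Algebraic Combin. 38 (2013).

\bibitem{Abe14} T. Abe, \emph{Roots of characteristic polynomials and intersection points of line arrangements}, J. Singul. 8 (2014).

\bibitem{AD} T. Abe, A. Dimca, \emph{Splitting types of bundles of logarithmic vector fields along plane curves}, Internat. J. Math. 29 (2018).

\bibitem{AAS} C. Anghel, C. Anghel, R. Stan, \emph{Counterexamples to the generalized Terao conjecture for 21 lines}, arXiv:2612.11666.

\bibitem{AGL} J. C. Art\'es, B. Gr\"unbaum, J. Llibre, \emph{On the number of invariant straight lines for polynomial differential systems}, Pacific J. Math. 184 (1998).

\bibitem{BG} E. Bombieri, W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{BP} E. Bombieri, J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).

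\bibitem{CHMN} D. Cook II, B. Harbourne, J. Migliore, U. Nagel, \emph{Line arrangements and configurations of points with an unexpected geometric property}, Compos. Math. 154 (2018).

\bibitem{CS} E. Croot, O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. 20 (2010).

\bibitem{DIV} R. Di Gennaro, G. Ilardi, J. Vall\`es, \emph{Singular hypersurfaces characterizing the Lefschetz properties}, J. Lond. Math. Soc. 89 (2014).

\bibitem{DMO} M. Di Marca, G. Malara, A. Oneto, \emph{Unexpected curves arising from special line arrangements}, J. Algebraic Combin. 51 (2020).

\bibitem{ES} G. Elekes, E. Szab\'o, \emph{On triple lines and cubic curves: the orchard problem revisited}, Discrete Comput. Geom. 72 (2024).

\bibitem{FGST} \L. Farnik, F. Galuppi, L. Sodomaco, W. Trok, \emph{On the unique unexpected quartic in $\P^2$}, J. Algebraic Combin. 53 (2021).

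\bibitem{MV} S. Marchesi, J. Vall\`es, \emph{Triangular arrangements on the projective plane}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\bibitem{PP} J. V. Pereira, L. Pirio, \emph{An invitation to web geometry}, IMPA Monographs 2, Springer, 2015.

\bibitem{PRRW} G. Petridis, O. Roche-Newton, M. Rudnev, A. Warren, \emph{An energy bound in the affine group}, Int. Math. Res. Not. (2022).

\bibitem{RSZ} O. E. Raz, M. Sharir, F. de Zeeuw, \emph{Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited}, Duke Math. J. 165 (2016).

\bibitem{SSZ} A. Sheffer, E. Szab\'o, J. Zahl, \emph{Point-curve incidences in the complex plane}, Combinatorica 38 (2018).

\bibitem{Trok} B. Trok, \emph{Projective duality, unexpected hypersurfaces and logarithmic derivations of hyperplane arrangements}, arXiv:2003.02397.

\bibitem{Ts} S. Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane arrangements over $\F_{121}$}, arXiv:2611.35004.

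\bibitem{Y04} M. Yoshinaga, \emph{Characterization of a free arrangement and conjecture of Edelman and Reiner}, Invent. Math. 157 (2004).

\bibitem{Y06} M. Yoshinaga, \emph{Free arrangements over finite field}, arXiv:math/0606005.

\bibitem{Zi} G. M. Ziegler, \emph{Matroid representations and free arrangements}, Trans. Amer. Math. Soc. 320 (1990).

\end{thebibliography}

\end{document}
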